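\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Fe{F_\varepsilon}
\def\ue{u^\varepsilon}
\def\xe{x_\varepsilon}
\def\te{t_\varepsilon}
\def\ze{z_\varepsilon}
\def\ou{\overline u}
\def\uu{\underline u}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Barles' Stability Theorem for Viscosity Solutions
with Weak Convergence in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of G.~Barles states that viscosity sub- and supersolutions of fully
nonlinear parabolic equations are stable when only the time primitives of the
nonlinearities converge. We prove it in full generality with one maximization
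and one passage to the limit.

\medskip
\begin{otherlanguage}{french}
\noindent{\bf Résumé.} {\bf Une preuve courte du théorème de stabilité de
Barles avec convergence faible en temps.}
D'après un théorème de G.~Barles, la convergence des primitives en temps des
non-linéarités suffit à la stabilité des sous- et sursolutions de viscosité.
Nous le démontrons en toute généralité au moyen d'une seule maximisation et
d'un seul passage à la limite.
\end{otherlanguage}
\end{abstract}

\begin{otherlanguage}{french}
\section*{Version française abrégée}
Cette Note simplifie la démonstration du résultat principal de \cite{B}.
Soient $\ue$ des sous-solutions localement uniformément bornées de
$w_t+\Fe(x,t,w,Dw,D^2w)=0$, les $\Fe$ étant seulement intégrables en temps.
Notons $z=(x,r,p,X)$ les variables autres que $t$. Si les modules de continuité
en $z$ des $\Fe$ et de $F$ sont uniformément petits dans $L^1(0,T)$, et si
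$A_\e(z,t)=\int_0^t(\Fe-F)(z,s)\,ds$ tend vers $0$ localement uniformément en
$t$ pour chaque $z$, alors la semi-limite supérieure des $\ue$ est
sous-solution de l'équation associée à $F$ (théorème~\ref{main}).

Comme dans \cite{B}, on corrige la fonction-test par $A_\e(z,\cdot)$, et toute
la difficulté est de choisir $z$. Nous faisons de $z$ une variable
supplémentaire du problème de maximisation. Un terme de couplage l'oblige à
rester près du point où l'équation est testée. Ce terme étant affine en $\ue$,
la définition d'Ishii s'applique directement à $\ue$. On évite ainsi la suite
auxiliaire, la seconde semi-limite relaxée et le double passage à la limite de
la preuve originale. Aucune monotonie en $r$ n'est requise.
\end{otherlanguage}

\section{Introduction: the theorem and its proof}\label{intro}

This Note gives a simpler proof of the stability theorem of G.~Barles \cite{B}
for the equations
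\begin{equation}\label{eqe}
\ue_t+\Fe(x,t,\ue,D\ue,D^2\ue)=0\quad\hbox{in }\Omega\times(0,T),
\end{equation}
whose nonlinearities are merely measurable in time and converge only weakly in
that variable. Here $\Omega\subset\R^n$ is open, $T>0$, and $\e$ runs through a
sequence tending to $0$.

Viscosity solutions with measurable time dependence go back to H.~Ishii
\cite{I} and to P.-L.~Lions and B.~Perthame \cite{LP} for first-order
equations. Second-order equations were treated by D.~Nunziante \cite{N1,N2} and
M.~Bourgoing \cite{Bo}, and junctions recently by A.~Briani \cite{Br}; the
continuous theory is described in \cite{CIL}. Ishii's stability result asks for
strong $L^1$ convergence in time. Barles removed this restriction, and his
theorem became a tool for constructing weak solutions of nonlocal front
propagation problems \cite{BCLM1,BCLM2}. The only earlier proof known to us is
the one in \cite{B}, which we compare with ours in Section~\ref{comp}.

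We gather the variables other than time into
$z=(x,r,p,X)\in Z:=\Omega\times\R\times\R^n\times\mathcal S(n)$, where
$\mathcal S(n)$ is the space of symmetric matrices, and we write $H(z,t)$ for
$H(x,t,r,p,X)$. We use the scalar product
$z\cdot z'=x\cdot x'+rr'+p\cdot p'+\tr(XX')$ and its norm (the choice of norm
has no effect on the assumptions). Each $\Fe$ is continuous in $z$ for a.e.\
$t$, and belongs to $L^1(0,T)$ for each $z$. It is called degenerate elliptic
if it is nonincreasing in $X$.

As in \cite{B}, a function $H$ has property (M) if for each compact
$K\subset Z$ there is $m(t,\rho)\ge0$, integrable in $t$ and nondecreasing in
$\rho$, such that $\|m(\cdot,\rho)\|_{L^1(0,T)}\to0$ as $\rho\to0$ and
\[
|H(z,t)-H(z',t)|\le m(t,|z-z'|)\quad\hbox{for a.e.\ $t$ and all $z,z'\in K$.}
\]
The two assumptions of \cite{B} read as follows.

\smallskip
\noindent{\bf (F1)} The $\Fe$ have property (M), and on each compact set their
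moduli $m_\e$ satisfy $\sup_\e\|m_\e(\cdot,\rho)\|_{L^1(0,T)}\to0$ as
$\rho\to0$.

\smallskip
\noindent{\bf (F2)} For some $F$ with property (M) and for each $z\in Z$, one
has $\int_0^t\Fe(z,s)\,ds\to\int_0^tF(z,s)\,ds$, locally uniformly in
$t\in(0,T)$.

\smallskip
Solutions are understood in Ishii's sense. Put
\[
J[u,\phi](x,t):=\big(x,u(x,t),D\phi(x,t),D^2\phi(x,t)\big).
\]
An upper semicontinuous function $u$ is a \emph{subsolution} of $w_t+H=0$ if the
following holds. Let $\phi\in C^\infty$ and $b\in L^1$, let $(x_0,t_0)$ be a
local maximum point of $u-\phi+\int_0^tb$, and let $z_0=J[u,\phi](x_0,t_0)$.
Then $\phi_t(x_0,t_0)+G(z_0,t_0)\le0$ for every continuous $G$ such that
\begin{equation}\label{test}
b(t)+G(z,t)\le H(z,t)\quad\hbox{for a.e.\ $t$ near $t_0$ and all $z$ near
$z_0$.}
\end{equation}
Only the values of $b$ near $t_0$ play a role. A function $u$ is a
\emph{supersolution} if $-u$ is a subsolution for the nonlinearity
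$-H(x,t,-r,-p,-X)$. Lastly, the half-relaxed limits of G.~Barles and
B.~Perthame \cite{BP} are
\[
\ou(x,t)=\limsup_{(y,s)\to(x,t),\ \e\to0}\ue(y,s),\qquad
\uu(x,t)=\liminf_{(y,s)\to(x,t),\ \e\to0}\ue(y,s).
\]

\begin{theorem}[Barles \cite{B}]\label{main}
Let the $\Fe$ be degenerate elliptic and satisfy {\bf (F1)}--{\bf (F2)}, and
let the $\ue$ be locally uniformly bounded. If each $\ue$ is a subsolution
(resp.\ supersolution) of \eqref{eqe}, then $\ou$ is a subsolution (resp.\
$\uu$ is a supersolution) of
\[
w_t+F(x,t,w,Dw,D^2w)=0\quad\hbox{in }\Omega\times(0,T).
\]
\end{theorem}

Following \cite{B}, we correct the test-function by
$\int_0^t(\Fe-F)(z,s)\,ds$. This works only if $z$ is very close to the point
where the equation gets tested, and that point depends on the correction. We
break the circle by maximizing over $z$ as well.

\medskip
\noindent{\bf Proof.} The change of sign above preserves the assumptions, so it
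suffices to treat subsolutions. Let $\phi$, $b$, $G$, $(x_0,t_0)$, $z_0$ be as
in the definition, with $u=\ou$ and $H=F$. After adding
$|x-x_0|^4+|t-t_0|^2$ to $\phi$, the point $(x_0,t_0)$ is the only maximum
point of $\ou-\phi+\int_0^tb$ on a compact cylinder $Q=\overline B\times I$
centered at it. Set $J_\e=J[\ue,\phi]$. Fix a compact neighborhood
$K\subset Z$ of $z_0$ containing all the sets $J_\e(Q)$, and let $m_\e$, $m$ be
the moduli of $\Fe$, $F$ on $K$.

Put $E_\e=\Fe-F$ and $A_\e(z,t)=\int_0^tE_\e(z,s)\,ds$. By {\bf (F1)} and (M),
$A_\e$ is continuous in $z\in K$, uniformly in $t$ and $\e$. Hence {\bf (F2)}
gives $\eta_\e:=\max_{K\times I}|A_\e|\to0$. We set
$\delta=\delta_\e:=\eta_\e^{1/5}+\e$ and
$\mu_\e:=m_\e(\cdot,\delta)+m(\cdot,\delta)$, so that
\begin{equation}\label{small}
\begin{gathered}
\delta\to0,\qquad \|\mu_\e\|_{L^1}\to0,\qquad
|A_\e|\le\delta^5\ \hbox{ on }K\times I,\\
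|E_\e(z,t)-E_\e(z',t)|\le\mu_\e(t)\quad
\hbox{for a.e.\ $t$ and all $z,z'\in K$ with $|z-z'|\le\delta$.}
\end{gathered}
\end{equation}
For $(x,t)\in Q$ and $z=(y,r,p,X)\in K$, let $\lambda(z)=1+\delta^2r$ and
\[
\Psi_\e(x,t,z)=(\ue-\phi)(x,t)+\int_0^t\big(b-\delta|b|-2\mu_\e\big)\,ds
+\lambda(z)A_\e(z,t)+\delta^2\Big(z\cdot J_\e(x,t)-\frac{|z|^2}{2}\Big).
\]
For small $\e$ we have $|\lambda-1|\le\delta\le1/2$ on $K$. The terms
containing $\ue$ add up to $\lambda(z)\ue(x,t)$, so $\Psi_\e$ is upper
semicontinuous and has a maximum point $(\xe,\te,\ze)$ on $Q\times K$. Write
$j_\e=J_\e(\xe,\te)$.

\smallskip
\emph{Location of the maximum.} By \eqref{small}, $\Psi_\e$ differs from
$\ue-\phi+\int_0^tb$ by a uniform $o(1)$. As usual, it follows that along a
subsequence
\begin{equation}\label{conv}
(\xe,\te)\to(x_0,t_0)\qquad\hbox{and}\qquad j_\e\to z_0 .
\end{equation}
Indeed, take a subsequence realizing the upper limit $\ou(x_0,t_0)$. Any cluster
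point $(x,t,r)$ of $(\xe,\te,\ue(\xe,\te))$ then satisfies $r\le\ou(x,t)$ and
$r-\phi(x,t)+\int_0^tb\ge(\ou-\phi)(x_0,t_0)+\int_0^{t_0}b$. It therefore
equals $(x_0,t_0,\ou(x_0,t_0))$.

\smallskip
\emph{Maximality in $z$.} The inequality
$\Psi_\e(\xe,\te,j_\e)\le\Psi_\e(\xe,\te,\ze)$ reads
\[
\frac{\delta^2}{2}\,|\ze-j_\e|^2\le
\lambda(\ze)A_\e(\ze,\te)-\lambda(j_\e)A_\e(j_\e,\te).
\]
The right-hand side is at most $3\delta^5$, so $|\ze-j_\e|=o(\delta)$.

\smallskip
\emph{Maximality in $(x,t)$.} Fix $z=\ze=(y_\e,r_\e,p_\e,X_\e)$ and divide
$\Psi_\e$ by $\lambda_\e=\lambda(\ze)$. For small $\e$, we find that
$(\xe,\te)$ is a local maximum point of $\ue-\phi_\e+\int_0^tb_\e$, where
\[
\phi_\e=\frac{\phi-\delta^2\big(y_\e\cdot x+p_\e\cdot D\phi
+\tr(X_\e D^2\phi)\big)}{\lambda_\e},\qquad
b_\e=E_\e(\ze,\cdot)+\frac{b-\delta|b|-2\mu_\e}{\lambda_\e}.
\]
The last fraction is at most $b-\mu_\e$, because
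$|\lambda_\e-1|\le\delta\le1/2$. Also $\phi_\e=\phi+O(\delta^2)$ in $C^2(Q)$, so
the point $\zeta_\e:=J[\ue,\phi_\e](\xe,\te)=j_\e+O(\delta^2)$ satisfies
$\zeta_\e\to z_0$ and $|\zeta_\e-\ze|=o(\delta)$. Thus, for small $\e$, for
a.e.\ $t$ near $\te$ and all $z$ near $\zeta_\e$, both \eqref{small} and
\eqref{test} apply and give
\[
b_\e(t)+G(z,t)\le\big[E_\e(\ze,t)-\mu_\e(t)\big]+\big[b(t)+G(z,t)\big]
\le E_\e(z,t)+F(z,t)=\Fe(z,t).
\]
Since $\ue$ is a subsolution, $(\phi_\e)_t(\xe,\te)+G(\zeta_\e,\te)\le0$.
Letting $\e\to0$ and using \eqref{conv}, we obtain
$\phi_t(x_0,t_0)+G(z_0,t_0)\le0$. \hfill$\square$

\section{On the original argument and on some extensions}\label{comp}

We first say \emph{what is borrowed}. The corrector $A_\e$ and the error term
$\int_0^t\mu_\e$ come from \cite{B}. Absorbing an $L^1$ error in its primitive
goes back to Ishii \cite{I}, and adding a corrector to a test-function is the
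perturbed test-function method of L.~C.~Evans \cite{E}. In homogenization,
I.~Capuzzo-Dolcetta and H.~Ishii \cite{CDI} used extra penalized variables to
handle correctors which are not smooth in their parameters. Our contribution is
the function $\Psi_\e$, in which the maximization selects the whole argument of
$A_\e$, including the value of the unknown.

In \cite{B}, that argument is selected by a preliminary stability analysis. For
fixed $\delta$, one forms the sequence $\ue_\delta=\ue-\int_0^t\mu_\e$, takes
its half-relaxed limit, finds a new maximum point for this limit and makes it
strict. The corrector is frozen there. One then maximizes again at the level
$\e$, uses a modified equation for $\ue_\delta$, and lets first $\e$ and then
$\delta$ tend to $0$. The proof above has no auxiliary sequence, no second
relaxed limit, no intermediate maximum point, no modified equation and no
iterated limit.

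Next we comment on the \emph{dependence on $r$}. The last term of $\Psi_\e$
equals $-\frac{\delta^2}2|z-J_\e|^2+\frac{\delta^2}2|J_\e|^2$. It thus acts on
$z$ as a quadratic penalization while being affine in $\ue$, which is what
keeps the test-function in Ishii's class. If the nonlinearities do not depend on
$r$, one can delete this component from $z$ and $J_\e$, take $\lambda=1$, and
use the integrand $b-\mu_\e$ in $\Psi_\e$.

Testing $\ue$ itself also settles a point that needs care in \cite{B} (we refer
to the arXiv version). The inequality
$(\ue_\delta)_t+\Fe(x,t,\ue_\delta,D\ue_\delta,D^2\ue_\delta)\le-\mu_\e$ used
there holds when $\Fe$ is nondecreasing in $r$, but it may fail otherwise. For
$\Fe=F=-r$, $\mu_\e=2\delta$ and $\ue=e^t$, its left-hand side is
$-2\delta+2\delta t$. Our proof uses no monotonicity, either in $r$ or in $X$.

The \emph{regularity of test-functions} is not a restriction. If one prefers
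$C^2$ test-functions in the definition, it suffices to apply the result to the
second-order Taylor polynomial of $\phi$ at $(x_0,t_0)$ increased by
$\theta(|x-x_0|^2+|t-t_0|^2)$, and to let $\theta\downarrow0$.

Finally, the \emph{assumptions can be weakened}. Apart from the continuity of
each $A_\e$, which follows from (M), they entered the proof only through
\eqref{small}. We have therefore also proved the following.

\begin{proposition}\label{ext}
Let $F$ and each $\Fe$ be integrable in time and have property {\rm (M)}, with
no uniformity in $\e$. Suppose that, for all compact sets $K\subset Z$ and
$I\subset(0,T)$, there are numbers $\delta=\delta_\e>0$ and functions
$\mu_\e\ge0$ satisfying \eqref{small}. Then the conclusion of
Theorem~\ref{main} holds for every locally uniformly bounded sequence of
subsolutions (resp.\ supersolutions) of \eqref{eqe}.
\end{proposition}

\section{A discussion of the method on two examples}

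The first example shows that one cannot simply freeze the corrector at $z_0$:
knowing {\bf (F2)} at that point alone is not enough. Fix
$(x_0,t_0)\in\Omega\times(0,T)$. Let $a(t)=(t_0-t)^{-1/2}$ for $t<t_0$ and
$a(t)=0$ otherwise, and take
\[
\Fe=-a(t)|r|^{1/2},\qquad F=0,\qquad \ue=\ou=\min(t-t_0,0).
\]
Then {\bf (F1)} holds, and $\ue$ solves \eqref{eqe} for a.e.\ $t$. It is a
subsolution: if $\phi_t+G$ were positive at a test point, \eqref{test} would
make $\ue-\phi+\int_0^tb$ strictly decreasing in time near that point, which
excludes a maximum. Moreover $\Fe(z_0,\cdot)=F(z_0,\cdot)$ at
$z_0=(x_0,0,0,0)$. Yet $\ou-t/2$ has a maximum at $(x_0,t_0)$, so the
subsolution inequality for $F$ fails there, with $\phi=t/2$ and $b=G=0$.

The second example is of the type discussed in \cite{B}, and comes from the
work of P.-L.~Lions and P.~E.~Souganidis on stochastic equations
\cite{LS1,LS2}:
\[
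\ue_t+F_0(x,t,\ue,D\ue,D^2\ue)+\dot w_\e(t)\,H(x,\ue,D\ue)=0 .
\]
Here $F_0$ is continuous up to $t=0,T$ and degenerate elliptic, and $H$ is
continuous. The paths $w_\e,w\in W^{1,1}(0,T)$ vanish at $0$, and
$h_\e:=\|w_\e-w\|_\infty$ is positive and tends to $0$. With $F=F_0+\dot wH$,
the corrector is $A_\e=(w_\e-w)H$. When $\|\dot w_\e\|_{L^1}$ is bounded,
Theorem~\ref{main} applies.

Because $\delta$ is tied to $\e$, our proof also tolerates some growth of this
norm. If $H$ is locally H\"older continuous with exponent $\alpha\in(0,1]$, take
$\delta=Ch_\e^{1/5}$ and $\mu_\e=C\delta^\alpha|\dot w_\e-\dot w|$, with $C$
large depending on $K$. Proposition~\ref{ext} then allows us to pass to the
limit as soon as
\[
h_\e^{\alpha/5}\,\|\dot w_\e\|_{L^1}\to0 .
\]
This covers, for instance, $w_\e(t)=\e\sin(t|\log\e|/\e)$ and $w=0$, for which
{\bf (F1)} fails unless $H$ is locally constant. We have not tried to optimize
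the exponent.

\end{document}
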